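\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbf{N}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
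\newcommand{\crochet}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Scaling limits of branching random walks\\ by coupling with branching-stable skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bertoin and Yang proved that a magnified branching random walk on the half-line converges to a branching-stable process when its reproduction law varies regularly near the origin and obeys a first moment bound. We give a short proof of their theorem, under the same assumptions and in the same topology. It rests on one elementary inequality for two branching random walks built on the same tree, which we apply to the magnified walk and to a discrete-time skeleton of its limit. No Feller semigroups, generators or trimmed processes are needed.
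\end{abstract}

\section{Introduction}

A classical limit theorem states that a random walk with nonnegative steps, whose tail distribution varies regularly with an index in $(-1,0)$, converges after rescaling to a stable subordinator; see \cite{GK}. One way to understand this is to note that the subordinator, observed at the multiples of $1/n$, is itself a random walk, and then to compare the two walks step by step. Our aim is to carry out such a comparison for the branching version of this theorem, which is due to Bertoin and Yang \cite{BY}.

Most limit theorems for the extreme particles of a branching random walk are of two other kinds. For light-tailed displacements, one recenters the particles without changing the scale, as in the works of A\"id\'ekon \cite{Aidek} on the minimum and of Madaule \cite{Madaule} on the whole point process. For heavy-tailed displacements, one shrinks space at an exponential rate; see Durrett \cite{Durr} and Bhattacharya, Hazra and Roy \cite{BHR}. In \cite{BY}, space is magnified, and the limit is one of the branching-stable processes of Bertoin, Cortines and Mallein \cite{BCM}.

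We mostly keep the notation of \cite{BY}. Let $\calM$ be the space of locally finite counting measures on $\R_+=[0,\infty)$, with the vague topology. The atoms of $\x\in\calM$, counted with multiplicity, are denoted by $x_1\leq x_2\leq\cdots$. When there are finitely many, the list is completed with the value $\infty$, and we agree that $\delta_\infty=0$. We write $\crochet{\x,f}$ for the integral of $f$ against $\x$, and $c\x=\sum_j\delta_{cx_j}$ for the dilation of $\x$ by $c>0$. The product of a measure $\mu$ by a scalar is written $c\cdot\mu$.

Let $(\Z(k))_{k\geq0}$ be a branching random walk on $\R_+$ with $\Z(0)=\delta_0$ and
$$\Z(1)=\delta_0+\Z^*(1),\qquad \Z^*(1)=\sum_{j\geq1}\delta_{X_j}\in\calM,\qquad 0<X_1\leq X_2\leq\cdots\leq\infty.$$
Set $F_1(t)=\P(X_1\leq t)$ and $\psi(q)=\log\E\crochet{\Z(1),\e^{-q\bullet}}$, so that
\begin{equation}\label{E:meanZ}
\E\crochet{\Z(k),\e^{-q\bullet}}=\e^{k\psi(q)}.
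\end{equation}
There are three assumptions in \cite{BY}. The first two are:
\begin{gather}
F_1\text{ varies regularly at $0+$ with some index }\alpha>0,\label{E:C1}\\
\P\big(t^{-1}\Z^*(1)\in\cdot\mid X_1\leq t\big)\text{ converges weakly on $\calM$ as }t\to0+.\label{E:C2}
\end{gather}
Fix positive numbers $a_n$ with $nF_1(a_n)\to1$; then $a_n\to0$. The third assumption is
\begin{equation}\label{E:C3}
\sup_{n\geq1}n\psi(1/a_n)<\infty.
\end{equation}
The theorem asserts that $(a_n^{-1}\Z(\lfloor nt\rfloor))_{t\geq0}$ then converges in law, in the Skorohod sense, to a branching-stable process $\S$.

The proof in \cite{BY}, which is the only earlier one we know of, begins by trimming the children born far from their parents. The trimmed limit is identified with a branching process of Uchiyama \cite{Uchi}, whose Feller property and generator are established. After a killing at large population sizes, a theorem on the approximation of Feller processes by Markov chains applies. The killing and the trimming are then removed in turn.

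We use instead the fact that the skeleton $(\S(k/n))_{k\geq0}$ is a branching random walk, just as $a_n^{-1}\Z$ is. Their first generations can be coupled so that, outside an event of probability $o(1/n)$, their atoms in a window $[0,b]$ agree up to a factor near $1$. We repeat this coupling at every vertex of the genealogical tree. Because displacements are nonnegative, \emph{relative} errors do not accumulate along a lineage, and a lineage which leaves the window never returns. On average, only $O(n)$ vertices of the first $nt$ generations lie in the window, so the coupling is likely to succeed at all of them. The two processes run on the same time grid, and are thus close for the uniform distance.

Several ingredients have precedents. Coupling branching processes vertex by vertex is a standard device; for weighted trees, see Chen and Olvera-Cravioto \cite{CO}, and the treatment of miscoupled vertices in \cite{OR}. Matching rare events up to probability $o(1/n)$ is the idea behind the coupling proof of Poisson approximation \cite{HLC}. Skeletons are used in \cite{BerMal,BCM} to study the continuous-time processes themselves. Finally, Lemma \ref{L:polar}, which is needed to define the limit, and the control of distant atoms by a smaller exponential weight, follow \cite{BY}. We prove both here, and rely on no result of that paper.

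Section 2 contains the comparison inequality and the facts we need about branching-stable processes. The theorem is stated and proved in Section 3. An appendix collects the definitions of the spaces involved and their standard properties.

\section{Preliminaries}

For $r>0$, let $\calM_{r,f}$ be the set of $\x\in\calM$ for which the measure $m_{r,\x}(\dd x)=\e^{-rx}\x(\dd x)$ is finite. The distance $d_r(\x,\y)$ is the L\'evy--Prokhorov distance between $m_{r,\x}$ and $m_{r,\y}$. It is the infimum of the $\varepsilon>0$ such that, for every Borel set $C\subset\R_+$,
$$m_{r,\x}(C)\leq m_{r,\y}(C^\varepsilon)+\varepsilon\quad\text{and}\quad m_{r,\y}(C)\leq m_{r,\x}(C^\varepsilon)+\varepsilon,$$
where $C^\varepsilon$ is the closed $\varepsilon$-neighborhood of $C$.

\subsection{Comparison of two branching random walks}

Fix $b\geq1$ and put $\theta=1+b^{-2}$. Call $x,y\in[0,\infty]$ \emph{close}, and write $x\approx y$, if
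$$x\wedge b\leq\theta y\quad\text{and}\quad y\wedge b\leq\theta x.$$
This relation depends only on $x\wedge b$ and $y\wedge b$. It has the following properties.
\begin{enumerate}
\item[(a)] If $x\approx y$ and $x'\approx y'$, then $x+x'\approx y+y'$. Indeed, $x\mapsto x\wedge b$ is subadditive.
\item[(b)] If $x\approx y$ and $y\geq b$, then $x+x'\approx y+y'$ for all $x',y'\in[0,\infty]$. Indeed, $\theta x$ and $\theta y$ are already at least $b$.
\item[(c)] If $x\approx y$, then either $x\vee y\leq b$ and $|x-y|\leq(\theta-1)b=1/b$, or else $x\wedge y\geq b/\theta\geq b/2$.
\end{enumerate}
For $\x,\y\in\calM$, we write $\x\approx\y$ if $x_j\approx y_j$ for all $j\geq1$. This depends only on the restrictions of $\x$ and $\y$ to $[0,b]$.

\begin{lemma}\label{L:comp}
Let $(\A,\B)$ be a pair of random elements of $\calM$, each with an atom at $0$. There is a coupling of two branching random walks $(\A(k))_{k\geq0}$ and $(\B(k))_{k\geq0}$, started from $\delta_0$ and with first generations distributed as $\A$ and $\B$, which has the following property. If $r>0$ and $\ell\geq1$ are such that $K=\E\crochet{\A(\ell)+\B(\ell),\e^{-r\bullet/2}}$ is finite, then
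$$\E\Big(1\wedge\max_{k\leq\ell}d_r(\A(k),\B(k))\Big)\leq K\Big(\ell\,\e^{rb/2}\,\P(\A\not\approx\B)+\frac{c_r}{b}\Big),$$
where $c_r=r+4/r$.
\end{lemma}

\begin{proof}
Attach an independent copy $(\A^u,\B^u)$ of $(\A,\B)$ to each finite word $u$ of positive integers, and write $|u|$ for the length of $u$. Starting from $x_\varnothing=y_\varnothing=0$, define
$$x_{uj}=x_u+A^u_j,\quad y_{uj}=y_u+B^u_j,\quad \A(k)=\sum_{|u|=k}\delta_{x_u},\quad \B(k)=\sum_{|u|=k}\delta_{y_u}.$$
These are the two branching random walks. They are non-decreasing in $k$ as measures, since $A^u_1=B^u_1=0$.

Let $G$ be the event that $\A^u\approx\B^u$ for every word $u$ with $|u|<\ell$ and $y_u<b$. As $y_u$ is independent of $(\A^u,\B^u)$, a union bound gives
$$\P(G^c)\leq\P(\A\not\approx\B)\sum_{k<\ell}\E\crochet{\B(k),\mathbf 1_{[0,b)}}\leq\P(\A\not\approx\B)\,\ell\,\e^{rb/2}K.$$
On $G$, we have $x_u\approx y_u$ whenever $|u|\leq\ell$. This follows by induction on $|u|$: to pass from $u$ to $uj$, use (a) if $y_u<b$, and (b) otherwise.

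Now work on $G$, and take $k\leq\ell$ and a Borel set $C\subset\R_+$. Consider a word $u$ of length $k$ with $x_u\in C$. By (c), there are two cases. Either $|x_u-y_u|\leq1/b$, and then
$$y_u\in C^{1/b}\quad\text{and}\quad\e^{-rx_u}\leq\e^{-ry_u}+\frac rb\,\e^{-rx_u};$$
or $x_u\geq b/2$, and then
$$\e^{-rx_u}\leq\e^{-rb/4}\,\e^{-rx_u/2}\leq\frac4{rb}\,\e^{-rx_u/2}.$$
Put $H=\crochet{\A(\ell)+\B(\ell),\e^{-r\bullet/2}}$. Summing over $u$, we obtain
$$m_{r,\A(k)}(C)\leq m_{r,\B(k)}(C^{1/b})+c_rH/b,$$
and likewise with the two walks exchanged. Since $c_rH\geq1$, this shows that $d_r(\A(k),\B(k))\leq c_rH/b$ on $G$ for all $k\leq\ell$. The expectation in the statement is therefore at most $\P(G^c)+c_rK/b$.
\end{proof}

\subsection{Branching-stable processes and their skeletons}

We recall the construction of \cite[Section 2]{BCM}. Put
$$\calM^*=\{\x\in\calM:0<x_1<\infty\},\qquad\calM^1=\{\x\in\calM:x_1=1\}.$$
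Given $\alpha>0$ and a finite measure $\blambda$ on $\calM^1$, define a measure $\Lambda^*$ on $\calM^*$ by
\begin{equation}\label{E:Lambda}
\int\varphi(\x)\,\Lambda^*(\dd\x)=\int_0^\infty s^{\alpha-1}\int\varphi(s\y)\,\blambda(\dd\y)\,\dd s.
\end{equation}
For $q>0$, Tonelli's theorem gives
$$\kappa(q):=\int\crochet{\x,\e^{-q\bullet}}\,\Lambda^*(\dd\x)=\Gamma(\alpha)q^{-\alpha}\int\crochet{\y,\bullet^{-\alpha}}\,\blambda(\dd\y).$$
One requires that
\begin{equation}\label{E:int}
\int\crochet{\y,\bullet^{-\alpha}}\,\blambda(\dd\y)<\infty,\qquad\text{or equivalently,}\qquad\kappa(1)<\infty.
\end{equation}

Let $\NN$ be a Poisson point process on $(0,\infty)\times\calM^*$ with intensity $\dd t\otimes\Lambda^*(\dd\x)$. An atom $(t,\x)$ of $\NN$ stands for a litter which an ancestor begets at age $t$, with children at distances $x_1,x_2,\ldots$ to its right. Individuals neither move nor die, and all reproduce independently in this way. Formally, let $(\W(k))_{k\geq0}$ be the branching random walk on $\R_+^2$ with $\W(0)=\delta_{(0,0)}$ whose first generation has an atom at $(t,x_j)$ for every atom $(t,\x)$ of $\NN$ and every finite $x_j$. The branching-stable process is
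$$\S(t)=\sum_{k\geq0}\W(k)([0,t]\times\cdot\,),\qquad t\geq0.$$
Its L\'evy measure $\Lambda$ is the image of $\Lambda^*$ under $\x\mapsto\delta_0+\x$.

Reproduction does not depend on age, because $\NN$ has independent and stationary increments in time. Hence $\S$ has the branching property \cite[Theorem 2.1(i)]{BCM}, which we use in the following form: \emph{for every $h>0$, the skeleton $(\S(kh))_{k\geq0}$ is a branching random walk started from $\delta_0$.}

The intensity of $\W(k)$ is the $k$-th convolution power of that of $\W(1)$, and the latter is the product of Lebesgue measure in time by a measure with Laplace transform $\kappa$. Therefore
\begin{equation}\label{E:meanS}
\E\int_{[0,t]\times\R_+}\e^{-qx}\,\W(k)(\dd s,\dd x)=\frac{(t\kappa(q))^k}{k!},\qquad\E\crochet{\S(t),\e^{-q\bullet}}=\e^{t\kappa(q)}.
\end{equation}
By dominated convergence, the paths of $\S$ are then a.s.\ right-continuous with left limits (rcll) in $\calM_{r,f}$, for every $r>0$.

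The first step of a fine skeleton is easy to describe. Fix $b>0$. The set $\{\x\in\calM^*:x_1\leq b\}$ has finite $\Lambda^*$-measure, so there is an earliest atom $(\tau,\bxi)$ of $\NN$ among those with $x_1\leq b$ (we exclude the trivial case $\blambda=0$).

\begin{lemma}\label{L:short}
Outside an event of probability $O(h^2)$ as $h\to0+$, the measure $\S(h)$ agrees on $[0,b]$ with $\delta_0+\bxi$ if $\tau\leq h$, and with $\delta_0$ if $\tau>h$.
\end{lemma}

\begin{proof}
This can fail in two ways only. Either $\NN$ has two atoms with $t\leq h$ and $x_1\leq b$, which has probability $O(h^2)$. Or some $\W(k)$ with $k\geq2$ charges $[0,h]\times[0,b]$, which by \eqref{E:meanS} has probability at most $\e^b\sum_{k\geq2}(h\kappa(1))^k/k!=O(h^2)$.
\end{proof}

\section{The branching-stable limit theorem}

We return to the walk $\Z$ of the Introduction, and let $\LL$ be a point process whose law is the limit in \eqref{E:C2}. For every $b>0$, assumptions \eqref{E:C1} and \eqref{E:C2} give, as $n\to\infty$,
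\begin{equation}\label{E:rv}
nF_1(ba_n)\to b^\alpha\quad\text{and}\quad\P\big(a_n^{-1}\Z^*(1)\in\cdot\mid X_1\leq ba_n\big)\Rightarrow\P(b\LL\in\cdot\,).
\end{equation}
The next lemma identifies the L\'evy measure of the limit. It corresponds to \cite[Lemma 3.1]{BY}, and its first part is the usual polar decomposition of regular variation theory.

\begin{lemma}\label{L:polar}
Assume \eqref{E:C1}, \eqref{E:C2} and \eqref{E:C3}. Then $\LL=V^{1/\alpha}\Y$, where $V$ is uniform on $(0,1)$ and $\Y$ is an independent random element of $\calM^1$. Let $\brho$ be the law of $\Y$, and take $\blambda=\alpha\cdot\brho$ in \eqref{E:Lambda}. Then \eqref{E:int} holds, and for every $b>0$,
\begin{equation}\label{E:restr}
\Lambda^*(\,\cdot\,\cap\{x_1\leq b\})=b^\alpha\cdot\P(b\LL\in\cdot\,).
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in(0,1]$. The map $\x\mapsto x_1$ is continuous and $F_1(ut)/F_1(t)\to u^\alpha$ as $t\to0+$, so $V=L_1^\alpha$ is uniform on $(0,1)$. Put $\Y=L_1^{-1}\LL$. For a bounded continuous function $f$ on $\calM^1$, we have
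$$\E\big(f(X_1^{-1}\Z^*(1))\mathbf 1_{\{X_1\leq ut\}}\mid X_1\leq t\big)=\frac{F_1(ut)}{F_1(t)}\E\big(f(X_1^{-1}\Z^*(1))\mid X_1\leq ut\big).$$
By the continuous mapping theorem, this becomes $\E(f(\Y)\mathbf 1_{\{L_1\leq u\}})=u^\alpha\E f(\Y)$ in the limit. So $V$ and $\Y$ are independent, and \eqref{E:restr} is the change of variables $s=bv^{1/\alpha}$ in \eqref{E:Lambda}.

The nonnegative function $\x\mapsto\crochet{\x,\e^{-\bullet}}$ is lower semicontinuous on $\calM$. Thus \eqref{E:rv} and \eqref{E:restr} yield
\begin{align*}
\int_{\{x_1\leq b\}}\crochet{\x,\e^{-\bullet}}\,\Lambda^*(\dd\x)&\leq\liminf_{n\to\infty}n\E\crochet{a_n^{-1}\Z^*(1),\e^{-\bullet}}\\
&=\liminf_{n\to\infty}n\big(\e^{\psi(1/a_n)}-1\big).
\end{align*}
The last quantity is finite by \eqref{E:C3} and does not depend on $b$. Hence $\kappa(1)<\infty$.
\end{proof}

We can now state the result, which is \cite[Theorem 3.2]{BY}. Let $\calD(\calM_{r,f})$ be the space of rcll paths from $\R_+$ to $(\calM_{r,f},d_r)$, with the Skorohod $J_1$ topology.

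\begin{theorem}[Bertoin and Yang]\label{T}
Assume \eqref{E:C1}, \eqref{E:C2} and \eqref{E:C3}. Let $\S$ be the branching-stable process associated with $\alpha$ and $\blambda=\alpha\cdot\brho$, where $\brho$ is given by Lemma \ref{L:polar}. For every $r>0$, as $n\to\infty$,
$$\big(a_n^{-1}\Z(\lfloor nt\rfloor)\big)_{t\geq0}\ \Longrightarrow\ (\S(t))_{t\geq0}\qquad\text{in }\calD(\calM_{r,f}).$$
\end{theorem}

The left-hand side belongs a.s.\ to $\calD(\calM_{r,f})$ for all large $n$, by \eqref{E:meanZ} and \eqref{E:allq} below.

\begin{remark}
First moments need not converge, which is why we bound the probability that the coupling fails rather than its mean error, as is done in \cite{CO}. For instance, let $X_1$ be uniform on $(0,1)$. Given $X_1=x$, let $\Z^*(1)$ consist of one atom at $x$, whose multiplicity is $1+\lceil1/x\rceil$ with probability $1/\lceil1/x\rceil$, and $1$ otherwise. The assumptions hold with $\alpha=1$, $a_n=1/n$ and $\Y=\delta_1$. Yet $\E\crochet{a_n^{-1}\Z(n),\e^{-\bullet}}\to\e^2$, whereas $\E\crochet{\S(1),\e^{-\bullet}}=\e$.
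\end{remark}

The assumptions and notation of Theorem \ref{T} are in force from now on. We first couple a single step of the magnified walk with a single step of the skeleton.

\begin{lemma}\label{L:step}
Fix $b\geq1$. One can construct $\S$ together with point processes $\A_n$ distributed as $a_n^{-1}\Z(1)$, in such a way that
$$\P\big(\A_n\not\approx\S(1/n)\big)=o(1/n).$$
\end{lemma}

\begin{proof}
Put $p_n=F_1(ba_n)\sim b^\alpha/n$, and take $n$ large enough that $p_n<1$. By \eqref{E:rv} and Skorohod's representation theorem, there are point processes $\bxi_n$ converging a.s.\ to $\bxi$, where $\bxi_n$ has the law of $a_n^{-1}\Z^*(1)$ given $X_1\leq ba_n$, and $\bxi$ has the law of $b\LL$.

Almost surely, $\bxi_n\approx\bxi$ for all large $n$. Indeed, let $J$ be the first index with $\xi_J>b$. Then $\xi_{n,J}>b$ eventually, which takes care of all $j\geq J$ at once. For each of the finitely many $j<J$, we have $\xi_{n,j}\to\xi_j\in(0,b]$, and so $\xi_{n,j}/\xi_j\to1$. In particular, $\P(\bxi_n\not\approx\bxi)\to0$.

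Let $\tau$ be an independent exponential variable with rate $b^\alpha$. By \eqref{E:restr}, the litters with $x_1\leq b$ arrive at rate $b^\alpha$ and are independent copies of $b\LL$. We may therefore build $\S$ by taking $(\tau,\bxi)$ as the ancestor's first such litter, and sampling everything else independently. Next, define $h_n$ by $\P(\tau\leq h_n)=p_n$. On $\{\tau\leq h_n\}$, set $\A_n=\delta_0+\bxi_n$. On $\{\tau>h_n\}$, let $\A_n$ be an independent sample of the law of $a_n^{-1}\Z(1)$ given $X_1>ba_n$; it then agrees with $\delta_0$ on $[0,b]$. Thus $\A_n$ has the required law.

Outside the exceptional event of Lemma \ref{L:short} for $h=1/n$, the relation $\A_n\approx\S(1/n)$ can fail only if exactly one of the nested events $\{\tau\leq h_n\}$ and $\{\tau\leq1/n\}$ occurs, or if $\tau\leq h_n$ and $\bxi_n\not\approx\bxi$. Hence
$$\P\big(\A_n\not\approx\S(1/n)\big)\leq O(n^{-2})+\big|p_n-(1-\e^{-b^\alpha/n})\big|+p_n\P(\bxi_n\not\approx\bxi),$$
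and each term is $o(1/n)$.
\end{proof}

The comparison inequality extends this from one step to order $n$ steps.

\begin{corollary}\label{C}
Let $r,\varepsilon>0$ and let $T\geq1$ be an integer. For every large $n$, the walk $\Z$ and the skeleton $(\S(k/n))_{k\geq0}$ can be coupled so that
$$\E\Big(1\wedge\max_{k\leq nT}d_r\big(a_n^{-1}\Z(k),\S(k/n)\big)\Big)\leq\varepsilon.$$
\end{corollary}

\begin{proof}
We first check that \eqref{E:C3} implies
\begin{equation}\label{E:allq}
\psi(q/a_n)=O(1/n)\qquad\text{for every }q>0.
\end{equation}
Pick an integer $p>q^{-\alpha}$ and put $n'=\lfloor n/p\rfloor$. Since $nF_1(a_n/q)\to q^{-\alpha}$ and $nF_1(a_{n'})\to p$, we have $a_n/q<a_{n'}$ for large $n$. As $\psi$ is non-increasing, $\psi(q/a_n)\leq\psi(1/a_{n'})=O(1/n)$.

By \eqref{E:meanZ}, \eqref{E:meanS} and \eqref{E:allq}, there is a finite constant $K$ such that, for large $n$,
$$\E\crochet{a_n^{-1}\Z(nT),\e^{-r\bullet/2}}+\E\crochet{\S(T),\e^{-r\bullet/2}}\leq K.$$
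Choose $b\geq1$ with $Kc_r/b\leq\varepsilon/2$. Apply Lemma \ref{L:comp} with $\ell=nT$ to the pair $(\A_n,\S(1/n))$ of Lemma \ref{L:step}. The two resulting walks are distributed as $a_n^{-1}\Z$ and $(\S(k/n))_{k\geq0}$, and the expectation in the statement is at most
$$KT\e^{rb/2}\,n\,\P\big(\A_n\not\approx\S(1/n)\big)+\varepsilon/2.$$
The first term tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Put $\Z_n(t)=a_n^{-1}\Z(\lfloor nt\rfloor)$ and $\S_n(t)=\S(\lfloor nt\rfloor/n)$. Let $\Phi$ be a bounded $1$-Lipschitz function on $\calD(\calM_{r,f})$, for the Skorohod metric $\Delta$ recalled in the appendix. By \eqref{E:metric} and Corollary \ref{C},
$$\limsup_{n\to\infty}|\E\Phi(\Z_n)-\E\Phi(\S_n)|\leq\varepsilon+\e^{-T}$$
for every $\varepsilon>0$ and every integer $T\geq1$, so the left-hand side is zero. Moreover $\S_n\to\S$ a.s., because any rcll path is the Skorohod limit of its discretizations; see (iii) in the appendix. Therefore $\E\Phi(\Z_n)\to\E\Phi(\S)$. Bounded Lipschitz functions determine weak convergence \cite[Theorem 11.3.3]{Dud}, and the theorem follows.
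\end{proof}

\appendix
\section{Appendix: Spaces of counting measures and of paths}

We gather here the standard topological facts used above.
\begin{enumerate}
\item[(i)] The space $\calM$ is Polish \cite[Theorem A2.3]{Kall}, so Skorohod's representation theorem \cite[Theorem 4.30]{Kall} applies: weakly convergent laws on $\calM$ are the laws of an a.s.\ convergent sequence and of its limit. Each map $\x\mapsto x_j\in[0,\infty]$ is continuous. Indeed, $x_j\leq s$ means $\x([0,s])\geq j$, and $\x\mapsto\x([0,s])$ is continuous at every measure with no atom at $s$.

\item[(ii)] The metric space $(\calM_{r,f},d_r)$ is separable, and so is $\calD(\calM_{r,f})$. The $J_1$ topology is induced by the metric $\Delta$ of \cite[Chapter 3, (5.2)]{EK}. Choosing the identity as the time change in its definition gives, for every $T>0$,
\begin{equation}\label{E:metric}
\Delta(\omega,\omega')\leq1\wedge\sup_{t\leq T}d_r(\omega(t),\omega'(t))+\e^{-T}.
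\end{equation}

\item[(iii)] For any rcll path $\omega$, the paths $\omega_n(t)=\omega(\lfloor nt\rfloor/n)$ converge to $\omega$ for $\Delta$. To see this, suppose first that $\omega$ is a step function with finitely many jump times $t_i$. For large $n$, the path $\omega_n$ takes the same successive values and jumps at the times $\lceil nt_i\rceil/n\to t_i$, so a piecewise linear time change gives the claim. In general, $\omega$ is within $\varepsilon$ of such a step function uniformly on $[0,T]$, and then the same holds for their discretizations. By \eqref{E:metric}, $\limsup_n\Delta(\omega_n,\omega)\leq2(\varepsilon+\e^{-T})$, where $\varepsilon$ and $T$ are arbitrary.
\end{enumerate}

\end{document}
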